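\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\nh}{\mathcal N}
\newcommand{\nho}{\mathcal N_{\Omega}}
\newcommand{\huno}{H^{1}(\R^{N})}
\newcommand{\homega}{H^{1}_{0}(\Omega)}
\newcommand{\intr}{\int_{\R^{N}}}
\newcommand{\grad}{\nabla I_{\Omega}}
\newcommand{\weak}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Existence Proof in Exterior Domains]
{A Short Existence Proof for Asymptotically Linear Problems in Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
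We give a short proof of the theorem of Maia and Pellacci on positive
solutions of asymptotically linear problems in exterior domains. It uses
the pointwise maximum of two ground states in place of their sum, and an
explicit descent step on the Nehari set.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\geq2$, $\la>0$, and let $\Omega\subset\R^{N}$ be a domain with
bounded, non-empty complement. We are concerned with positive solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u+\la u=f(u) & \text{in }\Omega,\\
u\in\homega,
\end{cases}
\end{equation}
when $f(t)/t$ increases from $0$ to a finite limit larger than $\la$.
The basic example is the saturable non-linearity of optics,
\begin{equation}\label{fmod}
f(t)=\frac{t^{3}}{1+\mu t^{2}},\qquad 0<\mu<\frac1\la .
\end{equation}

For subcritical powers, Benci and Cerami \cite{BC} showed that the least
action level $m$ of the problem in $\R^{N}$ is not attained in $\Omega$,
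that compactness holds at the levels in $(m,2m)$, and that a positive
solution exists if $\R^{N}\setminus\Omega$ is small. Bahri and Lions
\cite{BaLions} treated holes of any size; see also \cite{BaLi,CP}.
Asymptotically linear problems were studied under convexity assumptions by
Citti \cite{Ci} and by Li and Zheng \cite{LZ}. Maia and Pellacci \cite{MP}
removed the convexity, and so obtained in particular the following result.

\begin{theorem}[\cite{MP}]\label{model}
If $f$ is as in \eqref{fmod}, then Problem \eqref{P} has a positive solution.
\end{theorem}

Our purpose is to give a short proof of their general result,
Theorem \ref{main} below. Related existence theorems can be found in
\cite{CM,KM,LM}.

The hard step is to build a topologically non-trivial family of functions on
the Nehari set with action below $2m$. To our knowledge, the existing proofs
for holes of arbitrary size do this with sums $sw^{a}+tw^{b}$, where
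$w^{a},w^{b}$ are translates of the ground state $w$. This calls for the sharp
decay of $w$, the asymptotics of convolution integrals and an expansion of
$F(u+v)$, where $F'=f$. If $f$ is not homogeneous, one must also follow the
projection onto the Nehari set as $|a-b|\to\infty$; see
\cite[Section 3 and Lemma 5.4]{MP}.

We use the maximum $sw^{a}\vee tw^{b}$ instead. The action functional $I$
satisfies the exact identity
\begin{equation}\label{lattice}
I(u\vee v)=I(u)+I(v)-I(u\wedge v),
\end{equation}
so there is nothing to expand, and the interaction has the right sign because
small functions have positive action. Suppose that the centres are at distance
$2R$ from each other and at least $R$ from the origin. Cutting off near the
hole costs $O(w(R+1)^{2})$. On the other hand, $w^{a}\wedge w^{b}\geq w(R+1)$
on $B_{R+1}(a)\cap B_{R+1}(b)$, and the volume of this lens tends to infinity
because $N\geq2$. Thus the gain exceeds the cost, and the rate of decay of $w$
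never has to be computed.

The second simplification concerns the deformation. A gradient step of unit
size, followed by the projection onto the Nehari set, preserves positivity and
lowers the action by a multiple of the squared norm of the \emph{free}
gradient. Hence we need no manifold structure, Lagrange multipliers,
variational principle or abstract linking theorem. Finally, convergence in one
space $L^{q}$ is enough for our argument, so the lemmas of Lions and Fatou
replace the splitting lemma.

The overall scheme, with a barycenter and the range $(m,2m)$, is that of
\cite{BC,BaLi,BaLions}, and we place the two centres as in \cite{CP,MP}.
Identity \eqref{lattice} is classical. Cerami, Passaseo and Solimini
\cite{CPS} used it to glue bumps in their construction of multi-bump solutions
in $\R^{N}$. The descent step is a variant of Petviashvili's iteration
\cite{Pe,OSSS}, and we estimate it by freezing a coefficient, as in
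Ka\v{c}anov's method. What we add is the use of these two devices in the
exterior problem, together with the comparison of volumes described above.

Section \ref{setting} contains the hypotheses, the main theorem and the
classical facts that we quote. The energy estimate is proved in
Section \ref{asymptotic} and compactness in Section \ref{compactness}.
Section \ref{final} completes the proof.

\section{Setting of the Problem and Main Result}\label{setting}

Functions in $\homega$ are extended by zero to $\R^{N}$. We write
$\|\cdot\|_{q}$ for the norm of $L^{q}(\R^{N})$ and set, for $u,v\in\huno$,
\[
(u,v)=\intr\nabla u\cdot\nabla v+\la uv,\qquad \|u\|^{2}=(u,u),\qquad
I(u)=\frac12\|u\|^{2}-\intr F(u),
\]
where $F(t)=\int_{0}^{t}f$ and $f=0$ on $(-\infty,0]$. We assume that
\begin{gather}
f\in C^{1}[0,\infty),\quad |f(t)|\leq Dt^{p}\ \text{ on $[0,1]$, for some
$D>0$, $p>1$;}\label{f1}\\
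g(t):=f(t)/t\ \text{ is strictly increasing on $(0,\infty)$;}\label{f2}\\
\lim_{t\to+\infty}g(t)=l_{\infty}\in(\la,+\infty);\label{f3}\\
H(t):=\tfrac12f(t)t-F(t)\to+\infty\quad\text{as }t\to+\infty.\label{f4}
\end{gather}
By \cite{BL} for $N\geq3$ and \cite{BGK} for $N=2$, conditions \eqref{f1} and
\eqref{f3} imply that the limit problem
\begin{equation}\label{Pinf}
-\Delta u+\la u=f(u)\ \text{ in }\R^{N},\qquad u(x)\to0\ \text{ as }|x|\to\infty,
\end{equation}
has a positive radial solution $w\in\huno$. We put $m:=I(w)$ and, as in
\cite{MP}, we assume that
\begin{equation}\tag{$U$}\label{U}
\text{$w$ is the only positive radial solution of \eqref{Pinf}.}
\end{equation}

\begin{theorem}\label{main}
Let $N\geq2$, and assume \eqref{f1}--\eqref{f4} and \eqref{U}. Then Problem
\eqref{P} has a positive solution $u$ with $I(u)<2m$.
\end{theorem}

\begin{remark}
This contains the main result of \cite{MP} (Theorem 2.2 there; we use the
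numbering of the arXiv version). That result also assumes that $\Omega$ is
smooth, that $f\in C^{3}(0,\infty)$ with growth bounds on $f',f'',f'''$, and
that $f'(t)>f(t)/t$ for $t>0$.
\end{remark}

The hypotheses of Theorem \ref{main} are in force from now on. With $g(0)=0$,
the function $g$ is continuous, $0\leq g<l_{\infty}$, and
$0\leq F(t)\leq\frac12g(t)t^{2}$ for $t\geq0$. We fix $\delta>0$ with
$g(\delta)=\la/2$. For $s\geq 0$ we have
\begin{equation}\label{Hmax}
H(s)=\max_{t\geq0}\Big[\tfrac12g(s)t^{2}-F(t)\Big],
\end{equation}
with $t=s$ as the only maximum point, since the derivative of the bracket is
$t\,(g(s)-g(t))$. In particular, $H$ is non-decreasing and positive on
$(0,\infty)$. Lowering $p$ if necessary, we may suppose that $q:=p+1$ lies in
$(2,2^{*})$, where $2^{*}=2N/(N-2)$, or $2^{*}=\infty$ if $N=2$. Then
\begin{equation}\label{growth}
0\leq H(t)\leq f(t)t\leq Ct^{q}\qquad\text{for all }t\geq0 .
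\end{equation}

The functional $I$ is of class $C^{1}$. For $u\in\homega$ we define
$\grad(u)\in\homega$ by
\[
(\grad(u),\vfi)=(u,\vfi)-\intr f(u)\vfi\qquad\text{for all }\vfi\in\homega .
\]
We only use the non-negative parts of the Nehari sets, namely
\[
\nh=\Big\{u\in\huno\setminus\{0\}:\ u\geq0,\ \|u\|^{2}=\intr f(u)u\Big\},
\qquad \nho=\nh\cap\homega .
\]
Note that
\begin{equation}\label{IH}
I(u)=\intr H(u)>0\qquad\text{for }u\in\nh .
\end{equation}
In particular $m>0$, since $w\in\nh$.

Apart from the existence of $w$ and the Brouwer degree, the proof of
Theorem \ref{main} relies on three classical facts.

\smallskip
\noindent(a) \emph{Linear elliptic theory.} A non-negative weak solution
$v\neq0$ of $-\Delta v+\la v=f(v)$ in a domain satisfies
$\Delta v=(\la-g(v))v$, a linear equation with a bounded coefficient. Hence $v$
is positive and, as $f\in C^{1}$, classical. If the domain is $\R^{N}$, the
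interior gradient estimate and the Harnack inequality
\cite[Theorems 3.9 and 8.20]{GT} give
\begin{equation}\label{harnack}
|\nabla v(x)|\leq C\sup_{B_{1}(x)}v\leq Kv(x)\qquad\text{for all }x\in\R^{N}.
\end{equation}
Thus $\log v$ is Lipschitz continuous, so that
$v(x)^{2}\leq C\int_{B_{1}(x)}v^{2}$, and $v$ tends to zero at infinity if
$v\in\huno$.

\smallskip
\noindent(b) \emph{Symmetry} \cite{GNN,LN}. Since $f\in C^{1}[0,\infty)$ and
$f(0)=f'(0)=0$, every positive solution of \eqref{Pinf} is radially symmetric
and decreasing about some point. By (a) and \eqref{U}, every non-negative weak
solution $v\in\huno\setminus\{0\}$ of the equation in $\R^{N}$ is therefore a
translate of $w$.

\smallskip
\noindent(c) \emph{Lions' lemma} \cite[Lemma I.1]{Li}. If $(u_{n})$ is bounded
in $\huno$ and does not tend to $0$ in $L^{q}(\R^{N})$, then, along a
subsequence, $u_{n}(\cdot+y_{n})\weak v\neq0$ in $\huno$ for some
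$y_{n}\in\R^{N}$.

\section{Asymptotic Estimates}\label{asymptotic}

We start with the usual projection onto $\nh$, which is defined on the cone
\[
A=\big\{v\in\huno:\ v\geq0,\ \|v\|^{2}<l_{\infty}\|v\|_{2}^{2}\big\}\supset\nh .
\]

\begin{lemma}\label{proj}
For $v\in A$ there is a unique $T(v)>0$ such that $\Pi(v):=T(v)v\in\nh$, and
$T$ is continuous. The function $r\mapsto I(rv)$ increases strictly on
$[0,T(v)]$ and decreases to $-\infty$ on $[T(v),\infty)$. Moreover, if
$0\leq v\in\huno$ and $I(Lv)<0$ for some $L>0$, then $v\in A$ and $T(v)<L$.
\end{lemma}

\begin{proof}
For $v\geq0$, $v\neq0$, we have $\frac{d}{dr}I(rv)=r\phi(r,v)$, where
\[
\phi(r,v)=\|v\|^{2}-\intr g(rv)v^{2}.
\]
The function $\phi$ is continuous, and it decreases strictly in $r$ from
$\|v\|^{2}$ to $\|v\|^{2}-l_{\infty}\|v\|_{2}^{2}$. So $\phi(\cdot,v)$ has a
zero exactly when $v\in A$. This zero is unique, and it depends continuously on
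$v$ because $\phi$ changes sign there. The behaviour of $I(rv)$ follows.
Finally, $I(Lv)<0$ forces $\phi(r,v)<0$ for some $r<L$.
\end{proof}

Fix $\rho>0$ with $\R^{N}\setminus\Omega\subset B_{\rho}(0)$, and a smooth
function $\xi:\R^{N}\to[0,1]$ equal to $0$ in $B_{\rho}(0)$ and to $1$ outside
$B_{2\rho}(0)$. We write $w^{a}=w(\cdot-a)$, and $w(r)$ for the value of $w$ at
$|x|=r$. Let $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. Identity
\eqref{lattice} holds for all $u,v\in\huno$: at almost every point the
functions $u\vee v$ and $u\wedge v$, together with their gradients, coincide
with $u$ and $v$ in some order.

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Given $L>0$, there are $c_{0},C_{0},R_{0}>0$ such that
\begin{equation}\label{keyineq}
\begin{split}
I\big(\xi\,(sw^{a}\vee tw^{b})\big)\leq{}& I(sw)+I(tw)\\
&+\Big[C_{0}-c_{0}\min\{s,t\}^{2}R^{\frac{N-1}2}\Big]\,w(R+1)^{2}
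\end{split}
\end{equation}
whenever $R\geq R_{0}$, $s,t\in[0,L]$, $|a|\geq R$, $|b|\geq R$ and $|a-b|=2R$.
\end{lemma}

\begin{proof}
Choose $R_{0}>2\rho$ with $Lw(R_{0})\leq\delta$. Put $U=sw^{a}\vee tw^{b}$ and
$Z=sw^{a}\wedge tw^{b}$. By \eqref{lattice},
\[
I(\xi U)=I(sw)+I(tw)+\big[I(\xi U)-I(U)\big]-I(Z).
\]

\emph{The cost of the cut-off.} By \eqref{harnack} we have $|\nabla U|\leq KU$
almost everywhere, and
\[
U\leq Lw(R-2\rho)\leq Le^{K(2\rho+1)}w(R+1)\qquad\text{in }B_{2\rho}(0).
\]
Therefore
\[
I(\xi U)-I(U)\leq\int_{B_{2\rho}(0)}\Big[\tfrac12|\nabla(\xi U)|^{2}+F(U)\Big]
\leq C\int_{B_{2\rho}(0)}U^{2}\leq C_{0}\,w(R+1)^{2}.
\]

\emph{The gain from the overlap.} Every point is at distance at least $R$ from
$a$ or from $b$. Hence $Z\leq Lw(R)\leq\delta$, so that
$F(Z)\leq\frac\la4Z^{2}$ and $I(Z)\geq\frac\la4\|Z\|_{2}^{2}$. Take orthonormal
coordinates $(x_{1},x')\in\R\times\R^{N-1}$ in which $a$ and $b$ are the points
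$(\pm R,0)$. Since $(R+\frac12)^{2}+R<(R+1)^{2}$, the cylinder
\[
|x_{1}|\leq\tfrac12,\qquad |x'|\leq\sqrt R
\]
lies in $B_{R+1}(a)\cap B_{R+1}(b)$, where $Z\geq\min\{s,t\}\,w(R+1)$. Its
volume is a constant multiple of $R^{(N-1)/2}$. Thus
\[
I(Z)\geq c_{0}\min\{s,t\}^{2}R^{\frac{N-1}2}w(R+1)^{2}.\qedhere
\]
\end{proof}

Let $B=B_{1}(0)$ and fix a unit vector $x_{0}$. For
$z=\tau\theta\in\overline B$, with $0\leq\tau\leq1$ and $|\theta|=1$, set
\begin{equation}\label{family}
U^{R}_{z}=\xi\,\big((1-\tau)w^{a}\vee\tau w^{b}\big),\qquad
a=Rx_{0},\quad b=R(x_{0}+2\theta).
\end{equation}
These centres satisfy the conditions of Lemma \ref{key}. The map
$z\mapsto U_{z}^{R}$ is continuous from $\overline B$ to $\homega$. Indeed,
$z\mapsto\tau w^{b}\in\huno$ is continuous, also at $z=0$, and
$u\vee v=u+(v-u)^{+}$ depends continuously on $u,v\in\huno$.

\begin{lemma}\label{below}
Let $\eps>0$. For all large $R$, the formula $\Psi_{R}(z)=\Pi(U^{R}_{z})$
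defines a continuous map $\Psi_{R}:\overline B\to\nho$, and
\[
\max_{\overline B}I\circ\Psi_{R}<2m,\qquad
\max_{\partial B}I\circ\Psi_{R}\leq m+\eps .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{proj}, we have $I(sw)\leq m$ for all $s\geq0$ and $I(w/2)<m$, and
we can fix $L>0$ such that $I(sw)\leq-2m$ for $s\geq L/2$. For $0<r\leq L$ we
apply \eqref{keyineq} to $rU^{R}_{z}$, with $s=r(1-\tau)$ and $t=r\tau$. The
last term in \eqref{keyineq} is at most $\eps_{R}:=C_{0}w(R+1)^{2}$, which
tends to $0$ as $R\to\infty$. The following conclusions hold for large $R$,
uniformly in $z$.

For $r=L$ we have $\max\{s,t\}\geq L/2$, whence
$I(LU^{R}_{z})\leq-m+\eps_{R}<0$. So $U_{z}^{R}\in A$ and $T(U_{z}^{R})<L$, and
$\Psi_{R}$ is well defined and continuous.

Now take $r=T(U^{R}_{z})$. If $\min\{s,t\}\geq1/2$, the bracket in
\eqref{keyineq} is negative because $N\geq2$, and so $I(\Psi_{R}(z))<2m$.
Otherwise $I(\Psi_{R}(z))\leq m+I(w/2)+\eps_{R}<2m$. Finally, if
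$z\in\partial B$, then $s=0$ and $I(\Psi_{R}(z))\leq m+\eps_{R}\leq m+\eps$.
\end{proof}

\section{Compactness}\label{compactness}

\begin{lemma}\label{bounds}
The norms $\|u\|_{q}$ and $\|u\|$ are bounded away from zero on $\nh$, and the
set $\{u\in\nh: I(u)\leq2m\}$ is bounded in $\huno$.
\end{lemma}

\begin{proof}
For $u\in\nh$, the Sobolev inequality and \eqref{growth} give
$\|u\|_{q}^{2}\leq C\|u\|^{2}\leq C'\|u\|_{q}^{q}$, which proves the first
assertion. If $I(u)\leq2m$, then $|\{u>t\}|\leq2m/H(t)$ for $t>0$, by
\eqref{IH}. Let $M>\delta$. We split $\|u\|^{2}=\intr g(u)u^{2}$ over the sets
$\{u\leq\delta\}$, $\{\delta<u\leq M\}$ and $\{u>M\}$, and use H\"older's
inequality on the last one:
\[
\|u\|^{2}\leq\frac12\|u\|^{2}+l_{\infty}M^{2}\frac{2m}{H(\delta)}
+l_{\infty}\Big(\frac{2m}{H(M)}\Big)^{1-2/q}\|u\|_{q}^{2}.
\]
By \eqref{f4} we can fix $M$, independently of $u$, so that the last term is at
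most $\frac14\|u\|^{2}$. This bounds $\|u\|$.
\end{proof}

Theorem \ref{main} will be proved by contradiction, so we study Palais--Smale
sequences under the assumption that
\begin{equation}\label{none}
\text{Problem \eqref{P} has no positive solution $u$ with $I(u)<2m$.}
\end{equation}

\begin{lemma}\label{onebump}
Assume \eqref{none}. Let $u_{n}\in\nho$ satisfy $I(u_{n})\to d<2m$ and
$\grad(u_{n})\to0$. Then $d=m$ and, along a subsequence, there are points
$y_{n}$ such that
\begin{equation}\label{escape}
|y_{n}|\to\infty,\qquad u_{n}(\cdot+y_{n})\to w\quad\text{in }L^{q}(\R^{N}).
\end{equation}
\end{lemma}

\begin{proof}
The sequence is bounded by Lemma \ref{bounds}. Weak convergence in $\huno$
implies convergence in $L^{2}_{\rm loc}(\R^{N})$, and
$|f(t)|\leq l_{\infty}|t|$, so we can pass to the limit in the equation against
test functions. Every weak limit point $u$ of $(u_{n})$ is thus a non-negative
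solution of \eqref{P}, and $I(u)=\intr H(u)\leq d$ by Fatou's lemma. By (a) and
\eqref{none}, $u=0$. Hence $u_{n}\to0$ in $L^{2}_{\rm loc}(\R^{N})$.

We claim that \emph{if $u_{n}(\cdot+y_{n})\weak v\neq0$ along a subsequence,
then $|y_{n}|\to\infty$ and $v$ is a translate of $w$.} The first assertion
follows from the local convergence just proved. Consequently, for each
$\vfi\in C_{c}^{\infty}(\R^{N})$ the function $\vfi(\cdot-y_{n})$ belongs to
$\homega$ for large $n$. Testing $\grad(u_{n})$ with it, we see that $v\geq0$
solves the equation in $\R^{N}$, and (b) gives the claim.

By Lemma \ref{bounds}, (c) and the claim, along a subsequence there are $y_{n}$
with $|y_{n}|\to\infty$ and $v_{n}:=u_{n}(\cdot+y_{n})\weak w$. Suppose that
$v_{n}-w$ does not tend to $0$ in $L^{q}(\R^{N})$. By (c), along a further
subsequence, $(v_{n}-w)(\cdot+z_{n})\weak v\neq0$ for some $z_{n}$. Here
$|z_{n}|\to\infty$, because $v_{n}-w\to0$ in $L^{2}_{\rm loc}(\R^{N})$. Hence
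$v_{n}(\cdot+z_{n})\weak v$, and $v$ is a translate of $w$ by the claim. For
each $r>0$ the balls $B_{r}(0)$ and $B_{r}(z_{n})$ are eventually disjoint, so
\eqref{IH} and Fatou's lemma give
\[
d=\lim_{n\to\infty}\intr H(v_{n})\geq\int_{B_{r}(0)}H(w)+\int_{B_{r}(0)}H(v).
\]
Letting $r\to\infty$ we get $d\geq2m$, a contradiction. This proves
\eqref{escape}, and then \eqref{growth} yields
$d=\lim\intr H(v_{n})=\intr H(w)=m$.
\end{proof}

\section{The Degree Argument and Proof of the Main Results}\label{final}

We first describe the descent step.

\begin{lemma}\label{descent}
The formula $\eta(\tau,u)=\Pi\big(u-\tau\grad(u)\big)$ defines a continuous map
$\eta:[0,1]\times\nho\to\nho$ with $\eta(0,u)=u$. There is $\kappa>0$ such that
\begin{equation}\label{drop}
I(\eta(\tau,u))\leq I(u)-\kappa\tau\|\grad(u)\|^{2}
\qquad\text{whenever }I(u)\leq2m .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\grad(u)$ and $v=u-\tau h$. We have $(u-h,\vfi)=\intr f(u)\vfi$ for all
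$\vfi\in\homega$. The choices $\vfi=(u-h)\wedge0$ and $\vfi=u-h$ show that
$u-h\geq0$ and $\|u-h\|\leq(l_{\infty}/\la)\|u\|$. Since $v$ is a convex
combination of $u$ and $u-h$,
\begin{equation}\label{vbound}
v\geq0,\qquad\|v\|\leq(l_{\infty}/\la)\|u\| .
\end{equation}
Also $v\neq0$, because $(h,u)=0$. Consider on $\homega$ the symmetric form
\[
Q(\vfi,\psi)=(\vfi,\psi)-\intr g(u)\vfi\psi .
\]
It satisfies $Q(u,u)=0$, $Q(u,h)=\|h\|^{2}$ and $Q(h,h)\leq\|h\|^{2}$. Hence
\[
Q(v,v)\leq(\tau^{2}-2\tau)\|h\|^{2}\leq-\tau\|h\|^{2}.
\]
In particular $\|v\|^{2}\leq\intr g(u)v^{2}<l_{\infty}\|v\|_{2}^{2}$. So
$v\in A$, and $\eta$ is well defined and continuous. With $T=T(v)$, formulas
\eqref{Hmax} and \eqref{IH} give
\[
I(Tv)=\frac{T^{2}}2Q(v,v)+\intr\Big[\tfrac12g(u)(Tv)^{2}-F(Tv)\Big]
\leq-\frac{T^{2}}2\tau\|h\|^{2}+I(u).
\]
Finally, if $I(u)\leq2m$, then $T=\|\Pi(v)\|/\|v\|$ is bounded away from zero
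by \eqref{vbound} and Lemma \ref{bounds}.
\end{proof}

As a barycenter we use the continuous map
\[
\beta:L^{q}(\R^{N})\to\R^{N},\qquad\beta(u)=\intr\frac{x}{|x|}\,|u(x)|^{q}\,dx .
\]
For any sequence satisfying \eqref{escape}, dominated convergence gives
\begin{equation}\label{direction}
\beta(u_{n})=\intr\frac{x+y_{n}}{|x+y_{n}|}\,w(x)^{q}\,dx+o(1)
=\|w\|_{q}^{q}\,\frac{y_{n}}{|y_{n}|}+o(1).
\end{equation}

\begin{lemma}\label{low}
Assume \eqref{none}. Then there is $\eps>0$ such that $\beta(u)\neq0$ for all
$u\in\nho$ with $I(u)\leq m+\eps$.
\end{lemma}

\begin{proof}
By \eqref{IH} and Lemma \ref{below}, $m_{\Omega}:=\inf_{\nho}I$ lies in
$[0,2m)$. Let $(u_{n})$ be any minimizing sequence. By \eqref{drop}, for large
$n$,
\[
\kappa\|\grad(u_{n})\|^{2}\leq I(u_{n})-m_{\Omega}\to0 .
\]
Lemma \ref{onebump} and \eqref{direction} show that $m_{\Omega}=m$ and that
$|\beta(u_{n})|\to\|w\|_{q}^{q}>0$ along a subsequence. So no minimizing
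sequence consists of zeros of $\beta$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{none} holds, and take $\eps$ from Lemma \ref{low}. For
$\theta\in\partial B$, the function $\Psi_{R}(\theta)$ is a positive multiple
of $\xi w^{b}$, where $b=R(x_{0}+2\theta)$ satisfies $|b|\geq R$ and
$b\cdot\theta\geq R\geq|b|/3$. Moreover, $(\xi w^{b})(\cdot+b)\to w$ in
$L^{q}(\R^{N})$ as $|b|\to\infty$. By \eqref{direction}, we can fix $R$ so
large that the conclusions of Lemma \ref{below} hold and
\begin{equation}\label{outward}
\beta(\Psi_{R}(\theta))\cdot\theta>0\qquad\text{for all }\theta\in\partial B .
\end{equation}
Let $d=\max_{\overline B}I\circ\Psi_{R}<2m$. By Lemma \ref{onebump} there is
$\sigma>0$ such that $\|\grad(u)\|\geq\sigma$ for all $u\in\nho$ with
$m+\eps\leq I(u)\leq d$.

Define a homotopy $\gamma_{t}:\overline B\to\nho$, $t\geq0$, by
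\[
\gamma_{0}=\Psi_{R},\qquad
\gamma_{j+\tau}(z)=\eta(\tau,\gamma_{j}(z))\quad
\text{for }j=0,1,2,\dots,\ \ \tau\in[0,1].
\]
By \eqref{drop}, $I(\gamma_{t}(z))\leq I(\gamma_{j}(z))$ for $t\geq j$. In
particular $I\circ\gamma_{t}\leq m+\eps$ on $\partial B$, so
$\beta\circ\gamma_{t}$ has no zero on $\partial B$ for any $t$. Moreover, each
full step that starts above the level $m+\eps$ lowers $I$ by at least
$\kappa\sigma^{2}$. For an integer $k\geq m/(\kappa\sigma^{2})$ we therefore
have $I\circ\gamma_{k}\leq m+\eps$ on all of $\overline B$, so
$\beta\circ\gamma_{k}$ has no zero in $\overline B$. By \eqref{outward} and the
homotopy invariance of the Brouwer degree,
\[
1=\deg(\beta\circ\gamma_{0},B,0)=\deg(\beta\circ\gamma_{k},B,0)=0 .
\]
This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Here $g(t)=t^{2}/(1+\mu t^{2})$ increases strictly to $1/\mu>\la$, and
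$H'(t)=t^{3}/(1+\mu t^{2})^{2}$ is not integrable at infinity. So
\eqref{f1}--\eqref{f4} hold. As in \cite{MP}, condition \eqref{U} follows from
the uniqueness theory of radial solutions. By \cite{Mc} (see also \cite{ST}),
it suffices that $\psi(t)=f(t)-\la t$ has a single positive zero $t_{0}$, with
$\psi'(t_{0})>0$, and that $t\psi'(t)/\psi(t)$ is less than $1$ on $(0,t_{0})$,
and greater than $1$ and strictly decreasing on $(t_{0},\infty)$. This is the
case, since $t_{0}^{2}=\la/(1-\la\mu)$ and
\[
\frac{t\psi'(t)}{\psi(t)}=1+\frac{2}{(1+\mu t^{2})(1-\la\mu-\la t^{-2})}.
\]
Hence Theorem \ref{main} applies.
\end{proof}

\end{document}
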